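\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Structure Theorem for Sets of Spreading Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $SP_{w}(X)$ be the semilattice of weakly null spreading models of a Banach space $X$, taken up to equivalence and ordered by domination. We prove that either $SP_{w}(X)$ contains a copy of $SP_{w}(Y)$ for every Banach space $Y$, or it has no infinite increasing sequence. In the second case we determine exactly which sets of sequences, and which order types, can occur, both for arbitrary and for separable $X$. Each of these order types that occurs for a separable space also occurs for a reflexive one. In particular, there is a separable reflexive space with continuum many spreading models, no three of which form a chain. This answers a question of Dodos.
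\end{abstract}
\maketitle

All Banach spaces in this paper are real. By a theorem of Brunel and Sucheston \cite{BS}, every normalized weakly null sequence has a subsequence $(x_{i})$ for which the limit
\begin{equation}
\Vert a\Vert=\lim_{\substack{k_{1}\to\infty\\ k_{1}<\dots<k_{n}}}\Bigl\Vert\sum_{i=1}^{n}a_{i}x_{k_{i}}\Bigr\Vert \label{sm}
\end{equation}
exists for each $a=(a_{1},\dots,a_{n})\in c_{00}$. The unit vector basis $(e_{i})$ of $c_{00}$ under this norm is the \emph{spreading model} generated by $(x_{i})$. It is $1$-spreading and suppression $1$-unconditional. The spreading models that arise in this way in a space $X$, taken up to equivalence and ordered by domination, form a partially ordered set $SP_{w}(X)$. Androulakis, Odell, Schlumprecht and Tomczak-Jaegermann \cite{AOST} showed that any two of its elements have a least upper bound, so that it is a semilattice. Sari \cite{S} proved that if it is countable, then it is \emph{Noetherian}, that is, it has no infinite strictly increasing sequence. Dilworth, Odell and Sari \cite{DOS} realized every countable Noetherian lattice with a least element as $SP_{w}(X)$ for a reflexive $X$. Leung and Tang \cite{LT} realized every countable Noetherian semilattice, by nonreflexive spaces, and so completed the list of countable order types.

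Two parts of the problem of describing $SP_{w}(X)$ remained. The first is to say which sets of sequences, as opposed to order types, can occur. Particular sets of $\ell^{p}$ and $c_{0}$ bases were realized, even hereditarily, in \cite{AM,BFM}. The second is the uncountable case. For separable $X$, Dodos \cite{D} showed that an uncountable $SP_{w}(X)$ contains an antichain of size continuum (see \cite{ST} for spreading models of higher order). He asked in \cite[\S 4]{D} whether it must also contain an uncountable chain.

Here we treat both parts. We show that a single infinite increasing sequence forces $SP_{w}(X)$ to contain a copy of every $SP_{w}(Y)$ (Theorem \ref{dich}). All the remaining sets $SP_{w}(X)$, countable or not, are then described exactly (Theorem \ref{sets}). They are the Noetherian semilattices of subsymmetric sequences that have a uniformly submultiplicative set of representatives, and $X$ can be separable precisely when this set can be analytic. Under a bounded completeness condition, which cannot be omitted, $X$ can be reflexive (Theorem \ref{refl}). For order types no such condition is needed (Theorem \ref{types}). The order types include every Noetherian semilattice that has a metrizable topology in which the order is closed and the join has a $\sigma$-compact graph (Theorem \ref{sigma}). The theorem of \cite{LT} is the discrete case, and the nonzero subspaces of $\R^{2}$ give a negative answer to the question of Dodos.

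Several ideas come from earlier work. The proof of the dichotomy refines arguments of \cite[Proposition 3.2]{AOST}, \cite{S} and \cite[Theorem 1.4]{DOS}, and the necessity of uniform submultiplicativity is implicit in \cite[\S 1]{DOS}. The spaces are built by saturation under constraints, a method of Odell and Schlumprecht \cite{OS}, and are analyzed with a version of the $\alpha$-index of Argyros and Motakis \cite{AM}. The use of submultiplicative Lorentz weights follows \cite{ACL,DOS,LT}. The proof of Theorem \ref{sigma} is modelled on Rosendal's treatment of $K_{\sigma}$ quasi-orders \cite{R}.

\section{A Dichotomy for Spreading Models}

It is convenient to work with norms in place of sequences. A \emph{spreading norm} is a norm $N$ on $c_{00}$, with $N(e_{1})=1$, whose values are not affected by changes of sign or by the insertion of zeros. Thus $\Vert a\Vert_{\infty}\leq N(a)\leq\Vert a\Vert_{1}$, and the set $\cN$ of spreading norms is compact and metrizable under pointwise convergence. Put $\one_{n}=e_{1}+\dots+e_{n}$. Recall that $N$ is equivalent to $\Vert\cdot\Vert_{\infty}$ unless $N(\one_{n})\to\infty$, and to $\Vert\cdot\Vert_{1}$ unless $N(\one_{n})/n\to0$. A spreading norm can be applied to a finitely supported function on any linearly ordered set. If $a\in c_{00}$ and $b$ is a function on such a set $J$, then $a\otimes b$ is the function $(i,j)\mapsto a_{i}b_{j}$ on $\N\times J$, ordered lexicographically.

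For nonnegative functions on a common domain, write $f\lesssim g$ if $f\leq Cg$ for some $C<\infty$, and $f\sim g$ if $f\lesssim g\lesssim f$. The class of $f$ is $[f]$, and $[A]=\{[f]:f\in A\}$. To the spreading model (\ref{sm}) we attach the spreading norm $N(a)=\max_{\pm}\Vert(\pm a_{i})\Vert$, which satisfies $\Vert a\Vert\leq N(a)\leq2\Vert a\Vert$. Let $\cS(X)$ be the set of norms so obtained from $X$. We identify $SP_{w}(X)$ with $[\cS(X)]$. By \cite{AOST} (or Lemma \ref{joint} below), it is a subsemilattice of $[\cN]$, where $[N]\vee[M]=[\max(N,M)]$. Semilattices are understood to be nonempty. In a Noetherian semilattice, every nonempty subset has a least upper bound, which is the join of finitely many of its members.

Let $Q$ be the compact space $\prod_{n=1}^{\infty}[1,n]$. Then $[Q]$ is also a semilattice under pointwise maxima. List the rational vectors in $c_{00}$ of supremum norm $1$, with repetitions, as $(a^{n})$, where $\supp a^{n}\subseteq[1,n]$. Define
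\[
\iota:\cN\to Q,\qquad\iota N=(N(a^{n}))_{n}.
\]
This map is continuous and preserves maxima, and $\iota N\leq C\,\iota M$ if and only if $N\leq CM$. Hence every $SP_{w}(Y)$ embeds in $[Q]$ as a subsemilattice.

A subset $A$ of $Q$ or of $\cN$ is \emph{uniform} if for each $g\in A$ there is a $C<\infty$ such that $f\leq Cg$ whenever $f\in A$ and $f\lesssim g$. A set $\cA\subseteq\cN$ is \emph{uniformly submultiplicative} if for each $M\in\cA$ there is a $C<\infty$ such that
\begin{equation}
N(a\otimes b)\leq C\,M(a)N(b)\qquad(a,b\in c_{00},\ N\in\cA,\ N\lesssim M). \label{us}
\end{equation}
Taking $b=e_{1}$ shows that such a set is uniform. Both properties pass to subsets. A single norm $N$ is \emph{submultiplicative} if $N(a\otimes b)\leq CN(a)N(b)$ for some $C<\infty$.

\begin{theorem}
\label{dich}Let $X$ be a Banach space with $SP_{w}(X)\neq\emptyset$. Exactly one of the following holds.
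\begin{enumerate}
\item[(a)] $SP_{w}(X)$ contains a subsemilattice isomorphic to $[Q]$, and hence a copy of $SP_{w}(Y)$ for every Banach space $Y$.
\item[(b)] $SP_{w}(X)$ is Noetherian, all its chains are countable, and $\cS(X)$ is uniformly submultiplicative.
\end{enumerate}
\end{theorem}

We need a form of \cite[Proposition 3.2]{AOST} in which the coefficients may vary.

\begin{lemma}
\label{joint}Let $N_{1},N_{2},\ldots\in\cS(X)$. For each nonzero, nonnegative $c\in\ell^{1}$ there is a norm $\Vert\cdot\Vert_{c}$ on $c_{00}$, equivalent to a member of $\cS(X)$, such that $\Vert a\Vert_{c}$ is a nondecreasing, subadditive and positively homogeneous function of $c$, and
\[
\tfrac{1}{2}\sup_{n}c_{n}N_{n}(a)\leq\Vert a\Vert_{c}\leq\sum_{n}c_{n}N_{n}(a).
\]
\end{lemma}

\begin{proof}
Let $(x_{i}^{n})_{i}$ generate $N_{n}$. By Ramsey's theorem and diagonalization, we may assume that for each finite list $w=((t_{s},n_{s}))_{s=1}^{r}$ in $\R\times\N$ the limit
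\[
|w|=\lim_{\substack{i_{1}\to\infty\\ i_{1}<\dots<i_{r}}}\Bigl\Vert\sum_{s}t_{s}x_{i_{s}}^{n_{s}}\Bigr\Vert
\]
exists. It is a seminorm in $(t_{s})$. By Mazur's theorem, averaging over the index $i_{s}$ makes the $s$th term arbitrarily small. So $|w|$ does not increase when $t_{s}$ is replaced by $0$, nor, by convexity, when $t_{s}$ is multiplied by a number in $[0,1]$. Let $w_{r}$ list the pairs $(a_{j}c_{n},n)$, $j\in\supp a$, $n\leq r$, in the lexicographic order of $(j,n)$. Then $\Vert a\Vert_{c}=\lim_{r}|w_{r}|$ depends on $c$ as stated and satisfies both estimates. It is the limit (\ref{sm}) for the weakly null sequence $z_{j}=\sum_{n\leq j}c_{n}x_{j^{2}+n}^{n}$, whose norms tend to $\Vert e_{1}\Vert_{c}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
The classes of $(n^{t})_{n}$, $0\leq t\leq1$, form an uncountable chain in $[Q]$. Thus (a) and (b) exclude each other. Consider two cases.

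\medskip\noindent\underline{Case 1}. There is a nonempty $\cB\subseteq\cS(X)$ whose pointwise supremum is not dominated by any finite sum of members of $\cB$.

We can then choose inductively first $\ep_{n}>0$, and then $N_{n}\in\cB$ and $b_{n}\in c_{00}$, so that
\begin{gather*}
n\ep_{n}\max\{1,\Vert b_{1}\Vert_{1},\dots,\Vert b_{n-1}\Vert_{1}\}\leq2^{-n},\\
\sum_{m<n}m\ep_{m}N_{m}(b_{n})\leq\ep_{n}N_{n}(b_{n})=1.
\end{gather*}
For $g\in Q$, let $|\cdot|_{g}$ be the norm of Lemma \ref{joint} with $c_{n}=g(n)\ep_{n}$. If $g\lesssim g'$, then $|\cdot|_{g}\lesssim|\cdot|_{g'}$. The converse holds because $g(n)/2\leq|b_{n}|_{g}\leq g(n)+2\leq3g(n)$. Finally, $|\cdot|_{\max(g,g')}$ lies between the maximum and the sum of $|\cdot|_{g}$ and $|\cdot|_{g'}$. This proves (a).

\medskip\noindent\underline{Case 2}. There is no such $\cB$.

Representatives of a strictly increasing sequence would form such a set, so $SP_{w}(X)$ is Noetherian. Given $M\in\cS(X)$, let $\cB=\{N\in\cS(X):N\lesssim M\}$ and $M^{+}=\sup\cB$. By assumption, $M\leq M^{+}\leq CM$ for some $C$. If $[M_{1}]<[M_{2}]$, then $M_{1}^{+}\leq M_{2}^{+}$ and $M_{1}^{+}\neq M_{2}^{+}$. Hence $[M]\mapsto\sum2^{-n}M^{+}(a^{n})$ is strictly increasing. It maps a chain injectively to a set of reals with no strictly increasing sequence, and such a set is countable.

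Let $N\in\cB$ come from $(x_{i})$ as in (\ref{sm}), and let $b=(b_{1},\dots,b_{k})\neq0$. After normalization, the weakly null sequence $(\sum_{j}b_{j}x_{ik+j})_{i}$ generates the norm $a\mapsto\Vert a\otimes b\Vert/\Vert b\Vert$. Since $\Vert a\otimes b\Vert\leq\Vert b\Vert_{1}\Vert a\Vert$, the spreading norm attached to it lies in $\cB$. Therefore
\[
N(a\otimes b)\leq2\Vert a\otimes b\Vert\leq2CM(a)\Vert b\Vert\leq2CM(a)N(b).\qedhere
\]
\end{proof}

The following is a variant of a lemma of Dodos \cite[\S 3]{D}.

\begin{lemma}
\label{an}If $X$ is separable, there is an analytic set $\cA\subseteq\cS(X)$ with $[\cA]=SP_{w}(X)$.
\end{lemma}

\begin{proof}
Consider the normalized sequences for which all the limits (\ref{sm}) exist and $\Vert\one_{n}\Vert/n\to0$. They form a Borel subset of $X^{\N}$. Each is weakly null, since a norm one functional that exceeds $\delta$ on infinitely many terms would give $\Vert\one_{n}\Vert\geq\delta n$. The attached spreading norm is a Borel function of the sequence. Its range is analytic and consists of all members of $\cS(X)$ not equivalent to $\Vert\cdot\Vert_{1}$. Add one more norm if necessary.
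\end{proof}

\section{Labelled Norms and Shapes}\label{lab}

In this section, we merge a family of spreading norms into a single norm. Fix an analytic, uniformly submultiplicative set $\cA$ such that $[\cA]$ is a Noetherian subsemilattice of $[\cN]$ and
\begin{equation}
N(\one_{n})\to\infty\quad\text{and}\quad N(\one_{n})/n\to0\qquad\text{for all }N\in\cA. \label{nd}
\end{equation}
Let $R\in\cA$ represent the largest element of $[\cA]$, and let $C_{0}$ be its constant in (\ref{us}). The set $\cA$ is the projection of a $G_{\delta}$ subset of $\overline{\cA}\times2^{\N}$, and this product is a continuous image of the Cantor set $K=2^{\N}$ (see \cite{K}). Hence there are a continuous map $\tau\mapsto N_{\tau}$ from $K$ to $\overline{\cA}$ and closed sets $F_{1},F_{2},\ldots\subseteq K$ such that
\[
\cA=\{N_{\tau}:\tau\in G\},\qquad\text{where }G=K\smallsetminus\bigcup_{k}F_{k}.
\]
By continuity,
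\begin{equation}
N_{\tau}(a\otimes b)\leq C_{0}R(a)N_{\tau}(b)\qquad\text{for all }\tau\in K. \label{top}
\end{equation}
Fix a compatible metric $d$ on $K$, with $d(\tau,\emptyset)=\infty$. Fix also a nondecreasing sequence $\kappa(n)\to\infty$ with $\kappa(1)=1$ and $\kappa(n)R(\one_{n})/n\to0$.

A \emph{labelled set} is a countable linearly ordered set $J$ each of whose points carries a \emph{label} in $K$. In $\N\times J$, the point $(i,j)$ carries the label of $j$. For a function $y$ on $J$, let $\Lambda(y)$ be the set of labels of the points of $\supp y$. For $h\in\N\cup\{\infty\}$, let $\nu_{h}(y)$ be the number of distinct initial segments of length $h$ of the members of $\Lambda(y)$. For finitely supported $q\geq0$ and $y$, put
\begin{align*}
\gamma_{h}(q)&=\kappa(\nu_{h}(q))\max_{\tau\in\Lambda(q)}N_{\tau}(q),\qquad\gamma_{h}(0)=0,\\
\Psi_{h}(y)&=\inf\Bigl\{\sum_{s=1}^{r}\gamma_{h}(q_{s}):|y|=\sum_{s=1}^{r}q_{s},\ q_{s}\geq0,\ r\in\N\Bigr\}.
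\end{align*}
Since $\gamma_{h}$ is monotone and positively homogeneous, $\Psi_{h}$ is a $1$-unconditional norm. It lies between $\Vert\cdot\Vert_{\infty}$ and $\Vert\cdot\Vert_{1}$. We write $\Psi$ for $\Psi_{\infty}$. All $1$-unconditional norms are extended to functions of infinite support by taking the supremum over finite restrictions.

\begin{lemma}
\label{psi}Let $y$ be finitely supported.
\begin{enumerate}
\item[(a)] $\Psi_{h}(y)$ is nondecreasing in $h$ and equals $\Psi(y)$ for large $h$.
\item[(b)] If $\Lambda(y)=\{\tau\}$, then $\Psi_{h}(y)=N_{\tau}(y)$ for all $h$.
\item[(c)] If $N_{\tau}(a\otimes b)\leq cN_{\tau}(b)$ for all $b$ and all $\tau\in\Lambda(y)$, then $\Psi(a\otimes y)\leq c\Psi(y)$.
\item[(d)] If $h$ and the ordered set $J$ are finite, then $\Psi_{h}(y)$ is jointly continuous in $y$ and the labels.
\item[(e)] For each $m$ there is a $D_{m}\geq1$ such that $\Psi(1_{F})$ and $R(1_{F})$ are less than $|F|/m$ for every finite set $F$ with $|F|>D_{m}$.
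\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate. For (c), note that $\gamma_{\infty}(|a|\otimes q)\leq c\gamma_{\infty}(q)$ if $0\leq q\leq|y|$. For (d), a small change of the labels leaves $\nu_{h}$ unchanged and changes $\gamma_{h}$ by a factor uniformly close to $1$. For (e), (\ref{top}) gives $\Psi(1_{F})\leq C_{0}\kappa(n)R(\one_{n})$ when $|F|=n$.
\end{proof}

A finitely supported function $f$ acts by $f(y)=\sum f_{j}y_{j}$. For a norm $\Theta$, we write $f\leq\Theta$ if $f(y)\leq\Theta(y)$ for all $y$. The factor $\kappa$ is there for the sake of the next lemma.

\begin{lemma}
\label{fin}Let $p\geq0$ be a function on a labelled set $J$ with $\Psi(p)\leq1$, and let $\ep>0$. There is a finite set $T\subseteq K$ such that the restriction of $p$ to the points with labels outside $T$ has $\Psi$-norm at most $\ep$.
\end{lemma}

\begin{proof}
If not, there are finitely supported $f_{s}\geq0$, $s\in\N$, with $f_{s}\leq\Psi$, $f_{s}(p)>\ep$, and pairwise disjoint sets $\Lambda(f_{s})$. Let
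\[
H=\{q\in[0,1]^{J}:\gamma_{\infty}(q1_{F})\leq1\text{ for all finite }F\subseteq J\}.
\]
This set is compact, because each function $q\mapsto\gamma_{\infty}(q1_{F})$ is lower semicontinuous. As $\kappa(n)\to\infty$, the set $\Lambda(q)$ is finite for every $q\in H$. Thus the continuous functions $f_{s}:H\to[0,1]$ tend to $0$ pointwise, and hence weakly in $C(H)$. Some convex combination $f$ of them is at most $\ep$ on $H$. Then $f(q)\leq\ep\gamma_{\infty}(q)$ for every finitely supported $q\geq0$, so $f\leq\ep\Psi$. This contradicts $f(p)>\ep$.
\end{proof}

Label $\N$, in its usual order, by a sequence $(\lambda(n))$ that clusters at every point of $K$. Let $c_{00}^{+}$ be the positive cone of $c_{00}$. Given $y\in c_{00}^{+}$ with $\Vert y\Vert_{\infty}\leq4$, enumerate $\N$ as $n_{1}(y),n_{2}(y),\dots$ so that the values of $y$ do not increase, breaking ties by the usual order. The \emph{shape} of $y$ consists of the values $y(n_{j}(y))$, the labels $\lambda(n_{j}(y))$, and the linear order on the indices $j$ induced by the positions $n_{j}(y)$. It is a point of the compact metrizable space
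\[
\Sigma=[0,4]^{\N}\times K^{\N}\times\{\text{linear orders on }\N\}.
\]
A limit of shapes is a nonincreasing sequence $p=(p_{j})$, together with labels $(\tau_{j})$ and a linear order on $\N$. Norms of $p$ are always computed on this labelled set. We write $p^{>k}$ for the restriction of $p$ to $\{k+1,k+2,\dots\}$.

For $\Theta=R$ or $\Theta=\Psi_{h}$, where $m,h\in\N$, define
\[
\Theta^{m,h}(y)=\sup\{f(y):f\in c_{00}^{+},\ f\leq\Theta,\ \Vert f\Vert_{\infty}\leq1/m,\ \Vert f\Vert_{1}\leq h\}.
\]

\begin{lemma}
\label{shape}Let $(y_{i})$ be successive vectors in $c_{00}^{+}$ whose shapes converge to $p$, and assume that $p_{j}\to0$. Then, for all $k\in\N$ and $a=(a_{1},\dots,a_{n})\geq0$,
\begin{align}
\limsup_{i}\Theta^{m,h}(y_{i})&\leq4k/m+\Theta(p^{>k}),\label{sh1}\\
\limsup_{\substack{k_{1}\to\infty\\ k_{1}<\dots<k_{n}}}\Theta^{1,h}\Bigl(\sum_{i}a_{i}y_{k_{i}}\Bigr)&\leq\Theta(a\otimes p).\label{sh2}
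\end{align}
\end{lemma}

\begin{proof}
Fix $k'>k$. In (\ref{sh1}), the $k$ largest coordinates of $y_{i}$ contribute at most $4k/m$. The next $k'-k$ contribute at most their $\Theta$-norm. By continuity (Lemma \ref{psi}(d)), this norm tends to a limit not exceeding $\Theta(p^{>k})$. The remaining coordinates contribute at most $hp_{k'}+o(1)$. Now let $k'\to\infty$.

For (\ref{sh2}), let $F=\{j\leq k':p_{j}>0\}$, and let $y_{i}'$ be the restriction of $y_{i}$ to the points $n_{j}(y_{i})$, $j\in F$. For large $i$, these points lie in $\supp y_{i}$. Hence, for large $k_{1}$, the points $n_{j}(y_{k_{i}})$ are ordered like the pairs $(i,j)$ in $\{1,\dots,n\}\times F$. It follows that $\Theta(\sum a_{i}y_{k_{i}}')\to\Theta(a\otimes p1_{F})$. The other coordinates contribute at most $h\Vert a\Vert_{\infty}p_{k'}+o(1)$, and we again let $k'\to\infty$.
\end{proof}

\section{Prescribed Sets of Spreading Models}

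We now show that the necessary conditions found in \S 1 are sufficient.

\begin{theorem}
\label{sets}Let $\cE$ be a Noetherian subsemilattice of $[\cN]$.
\begin{enumerate}
\item[(a)] $\cE=SP_{w}(X)$ for some Banach space $X$ if and only if $\cE=[\cA]$ for some uniformly submultiplicative set $\cA\subseteq\cN$.
\item[(b)] $\cE=SP_{w}(X)$ for some separable Banach space $X$ if and only if $\cE=[\cA]$ for some analytic, uniformly submultiplicative set $\cA\subseteq\cN$. In that case $X$ can be chosen with an unconditional basis.
\end{enumerate}
\end{theorem}

Keep the assumptions and notation of \S\ref{lab}. We construct two spaces at once; the second is for use in the next section. Their norms are defined by \emph{atoms}. An atom is a triple $(f,I,h)$, where $f\in c_{00}^{+}$, $I$ is a nonempty finite interval of $\N$, $h\in\N$, and
\[
\supp f\subseteq I\cap[h,\infty).
\]
We call $m=\min I$ its \emph{size} and $h$ its \emph{length}, and we often refer to $f$ itself as the atom. Such a triple is admitted by one of the following rules.
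\begin{enumerate}
\item[(1)] $f\leq\Psi_{h}$, $\Vert f\Vert_{\infty}\leq1/m$ and $\Vert f\Vert_{1}\leq h$.
\item[(2)] $f=2^{-k}e_{h}$ for some $k$ with $d(\lambda(h),F_{k})\leq1/m$.
\item[(3)] $f=\frac{1}{2}\sum_{j}f_{j}$, where $(f_{j},I_{j},h_{j})$ are finitely many atoms and the $I_{j}$ are pairwise disjoint subsets of $I$.
\item[(4)] $f=\frac{1}{2}\sum_{j}c_{j}f_{j}$, where $(f_{j},I_{j},h_{j})$ are finitely many atoms with $I_{j}\subseteq I\cap[h,\infty)$, and the numbers $c_{j}\geq0$ satisfy
\[
\sum_{j}c_{j}\leq h,\qquad\sum_{j}c_{j}1_{I_{j}}\leq\frac{1}{m},\qquad\sum_{j}c_{j}\max_{I_{j}}y\leq R(y)\quad(y\in c_{00}^{+}).
\]
\end{enumerate}
The atoms of $X_{1}$ are generated by (1), (2) and (3). Those of $X_{2}$ are generated by (1), (2) and (4). Each space is the completion of $c_{00}$ under $\Vert x\Vert=\sup f(|x|)$, the supremum being over its atoms. Rule (1) produces the prescribed norms, and rule (2) detects labels that tend to a point outside $G$. The last rule governs the sequences that are seen by atoms of unbounded size.

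Let $\alpha_{m}(x)$ be the supremum of $f(|x|)$ over atoms of size at least $m$, and let $\Vert x\Vert_{0}$ be the supremum over atoms of types (1) and (2). By induction on the formation of atoms,
\begin{equation}
\alpha_{m}(e_{n})\leq\max\bigl(\{1/m\}\cup\{2^{-k}:d(\lambda(n),F_{k})\leq1/m\}\bigr). \label{basis}
\end{equation}
If $y$ has at most $h$ nonzero coordinates, all in $[h,\infty)$, then a positive functional supported in $\supp y$ that norms $|y|$ for $\Psi_{h}$ is an atom of size $1$ and length $h$. So for such $y$,
\begin{equation}
\Vert y\Vert\geq\Psi_{h}(y). \label{low}
\end{equation}
In particular, $(e_{n})$ is a normalized $1$-unconditional basis of either space. The next three results apply to both spaces.

Call $(x_{i})$ \emph{regular} if it is a normalized block sequence in $c_{00}^{+}$, its shapes converge, and the limits (\ref{sm}) exist. Up to changes of sign of coordinates, every normalized block sequence has a regular subsequence. For a regular sequence, $p$ and $(\tau_{j})$ denote the limit shape and its labels, $N\in\cN$ denotes the limit (\ref{sm}), and
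\[
l_{i}=\min\supp x_{i},\qquad r_{i}=\max\supp x_{i},\qquad\alpha=\lim_{m}\limsup_{i}\alpha_{m}(x_{i}).
\]
A statement holds \emph{for} $k_{1}\ll\dots\ll k_{n}$ if it holds whenever each $k_{s}$ is large enough in terms of its predecessors.

Given $x=\sum_{i=1}^{n}a_{i}x_{k_{i}}$, write $x^{(s)}=\sum_{i>s}a_{i}x_{k_{i}}$. If $f$ is an atom of length $h$ with $f(x)\neq0$, let $s(f)$ be the least $s$ with $h\leq r_{k_{s}}$. Since $\supp f\subseteq[h,\infty)$,
\begin{equation}
f(x)=a_{s}f(x_{k_{s}})+f(x^{(s)}),\qquad s=s(f). \label{cut}
\end{equation}

\begin{lemma}
\label{ground}Let $(x_{i})$ be regular. Then $\Psi(p)\leq1$, and $N\geq p_{j}N_{\tau_{j}}$ for every $j$. If moreover $p_{j}\to0$, $a\geq0$ and $\ep>0$, then
\[
\Bigl\Vert\sum_{i=1}^{n}a_{i}x_{k_{i}}\Bigr\Vert_{0}\leq\Vert a\Vert_{\infty}+\Psi(a\otimes p)+\ep\qquad\text{for }k_{1}\ll\dots\ll k_{n}.
\]
\end{lemma}

\begin{proof}
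Apply (\ref{low}) to the $k$ largest coordinates of $x_{i}$, with $h\geq k$. Letting $i$, $h$ and $k$ tend to infinity in this order gives $\Psi(p)\leq1$. If $p_{j}>0$, apply (\ref{low}) with $h=n$ to the restriction of $\sum a_{i}x_{k_{i}}$ to the points $n_{j}(x_{k_{i}})$, $i\leq n$. Parts (b) and (d) of Lemma \ref{psi} give $N(a)\geq p_{j}N_{\tau_{j}}(a)$.

Let $x=\sum a_{i}x_{k_{i}}$. An atom of type (2) is at most $\Vert a\Vert_{\infty}$ at $x$. If $f$ has type (1) and $f(x)\neq0$, then (\ref{cut}) gives $f(x)\leq a_{s}+\Psi_{r}^{1,r}(x^{(s)})$, where $s=s(f)$ and $r=r_{k_{s}}$. By (\ref{sh2}), the last term is at most $\Psi(a\otimes p)+\ep$ once $k_{s+1}$ is large in terms of $k_{s}$.
\end{proof}

\begin{lemma}
\label{split}If $m\leq m'$ and $x\in c_{00}^{+}$ is supported in $[m',\infty)$, then
\begin{align}
\Vert x\Vert_{0}&\leq D_{m}\Vert x\Vert_{\infty}+\alpha_{m}(x),\label{sp1}\\
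\Vert x\Vert&\leq\max\{\Vert x\Vert_{0},\ 2\alpha_{m}(x)+D_{m}\alpha_{m'}(x)\}.\label{sp2}
\end{align}
\end{lemma}

\begin{proof}
Let $(f,I,h)$ be an atom with $f(x)\neq0$. If it has type (1), then at most $D_{m}$ coordinates of $f$ exceed $1/m$, by Lemma \ref{psi}(e). Deleting these and the coordinates in $[1,m)$ leaves an atom with interval $[m,\max I]$. If it has type (2), then $f(x)\leq\Vert x\Vert_{\infty}$. This proves (\ref{sp1}).

Suppose that $f=\frac{1}{2}\sum c_{j}f_{j}$ has type (4). If $\min I_{j}<m'$ and $f_{j}(x)\neq0$, then $m'\in I_{j}$. The corresponding $c_{j}$ add up to at most $1$, so these terms contribute at most $\Vert x\Vert/2$. Now consider the terms with $\min I_{j}\geq m'$. As long as there is a point $t$ for which the remaining terms with $t\in I_{j}$ have total coefficient greater than $1/m$, remove those terms. If $F$ is the set of points used and $c$ is the total coefficient removed, then
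\[
|F|/m\leq c\leq\sum_{j}c_{j}\max_{I_{j}}1_{F}\leq R(1_{F})\leq|F|.
\]
Hence $c\leq|F|\leq D_{m}$. The terms that are left form an atom with interval $[m,\max I]$ and length $h$. Therefore
\[
f(x)\leq\tfrac{1}{2}\Vert x\Vert+\tfrac{1}{2}D_{m}\alpha_{m'}(x)+\alpha_{m}(x).
\]
For type (3), the same argument applies without any removal. Taking the supremum over $f$ yields (\ref{sp2}).
\end{proof}

\begin{proposition}
\label{zero}Let $(x_{i})$ be regular with $\alpha=0$. Then $\emptyset\neq\Lambda(p)\subseteq G$, and $[N]$ is the least upper bound in $[\cA]$ of the classes $[N_{\tau}]$, $\tau\in\Lambda(p)$. Moreover,
\begin{equation}
N(a)\leq\Vert a\Vert_{\infty}+\Psi(a\otimes p). \label{up0}
\end{equation}
\end{proposition}

\begin{proof}
Fix $a\geq0$, $a\neq0$, and let $x=\sum a_{i}x_{k_{i}}$. By choosing first $m$ and then $m'$, we can make the second term of the maximum in (\ref{sp2}) less than $\Vert a\Vert_{\infty}$ for all large $k_{1}$. Hence $\Vert x\Vert=\Vert x\Vert_{0}$ for all large $k_{1}$. In particular, $\Vert x_{i}\Vert_{0}=1$ eventually, and (\ref{sp1}) shows that $p_{1}>0$.

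Suppose that $p_{j}>0$ and $\tau_{j}\in F_{k}$. For each $m$ and all large $i$, the triple $(2^{-k}e_{n},[m,n],n)$ with $n=n_{j}(x_{i})$ is an atom of type (2). This gives $\alpha\geq2^{-k}p_{j}$, a contradiction. So $\Lambda(p)\subseteq G$.

Suppose next that $\inf p_{j}=\delta>0$. By Lemma \ref{fin} with $\ep<\delta$, only finitely many labels occur among the $\tau_{j}$. Some $\tau\in G$ then occurs infinitely often, and $\delta N_{\tau}(\one_{n})\leq\Psi(p)\leq1$ for all $n$. This contradicts (\ref{nd}). Hence $p_{j}\to0$, and (\ref{up0}) follows from Lemma \ref{ground}.

Let $M\in\cA$ represent the least upper bound in question. By (\ref{us}) and Lemma \ref{psi}(c), $\Psi(a\otimes p)\leq CM(a)$, so $N\lesssim M$. On the other hand, $M$ is equivalent to the maximum of finitely many $N_{\tau_{j}}$ with $p_{j}>0$. Thus $M\lesssim N$ by Lemma \ref{ground}.
\end{proof}

We record two further facts that hold in both spaces. First,
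\begin{equation}
[\cA]\subseteq SP_{w}(X_{1})\quad\text{and}\quad[\cA]\subseteq SP_{w}(X_{2}). \label{onto}
\end{equation}
Indeed, given $\tau\in G$, take a regular sequence $(e_{n_{i}})$ with $\lambda(n_{i})\to\tau$. Since $d(\tau,F_{k})>0$ for every $k$, (\ref{basis}) gives $\alpha=0$. Hence $N\sim N_{\tau}$ by Proposition \ref{zero}. The sequence is weakly null because $N(\one_{n})/n\to0$.

Second, if a regular sequence has $\alpha>0$, then, after passing to a subsequence, there are $\delta>0$ and atoms $(f_{i},I_{i},h_{i})$ with
\begin{equation}
I_{1}<I_{2}<\cdots\quad\text{and}\quad f_{i}(x_{i})\geq\delta. \label{pos}
\end{equation}

\begin{proof}[Proof of Theorem \ref{sets}]
The conditions are necessary by Theorem \ref{dich} and Lemma \ref{an}. For sufficiency, we first reduce to the case where (\ref{nd}) holds. The members of $\cA$ that satisfy (\ref{nd}) form a relatively Borel subset, whose classes are closed under joins. At most two classes are lost, those of $c_{0}$ and $\ell^{1}$, which are the least and greatest elements of $[\cN]$. They can be restored by adding $c_{0}$, respectively Tsirelson's space, as a direct summand. No other class appears, since a spreading model of a finite direct sum is equivalent to a maximum of spreading models of summands. (If no member of $\cA$ satisfies (\ref{nd}), use these summands alone.)

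(b) In $X_{1}$, (\ref{pos}) and rule (3) give $\Vert\sum a_{i}x_{i}\Vert\geq\frac{\delta}{2}\sum|a_{i}|$. Hence a weakly null regular sequence has $\alpha=0$. By the usual perturbation argument, every member of $\cS(X_{1})$ is generated by such a sequence. Proposition \ref{zero} and (\ref{onto}) now show that $SP_{w}(X_{1})=[\cA]$.

(a) For each $N\in\cA$, let $Y_{N}$ be the space $X_{1}$ built from the set $\{N\}$. Every $N'\in\cS(Y_{N})$ is equivalent to $N$. By (\ref{up0}) and Lemma \ref{psi}(c), it also satisfies
\begin{equation}
N'(a)\leq\Vert a\Vert_{\infty}+\sup_{b\neq0}N(a\otimes b)/N(b). \label{single}
\end{equation}
Let $X$ be the $\ell^{1}$-sum of the spaces $Y_{N}$, $N\in\cA$. Clearly $[\cA]\subseteq SP_{w}(X)$. By the Schur property of $\ell^{1}$, a weakly null sequence in $X$ is uniformly approximated by its projections onto finitely many summands. Hence its spreading model has the form $\sum_{N}c_{N}N'$, where $c_{N}\geq0$, $\sum c_{N}=1$ and $N'\in\cS(Y_{N})$ (see \cite[Lemma 3.6]{DOS} and \cite[\S 3]{LT}). Let $M\in\cA$ represent the least upper bound of the classes $[N]$ with $c_{N}>0$. By (\ref{us}) and (\ref{single}), the sum is at most $(1+C)M$. It also dominates $M$, since $[M]$ is the join of finitely many of these classes. So $SP_{w}(X)=[\cA]$.
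\end{proof}

For small sets the uniformity is automatic. A spreading norm is \emph{symmetric} if it is invariant under permutations.

\begin{corollary}
Let $\cE\subseteq[\cN]$ be nonempty. Suppose that $\cE$ is finite, or that it is countable and each of its classes contains a symmetric norm. Then $\cE=SP_{w}(X)$ for some separable $X$ if and only if $\cE$ is closed under joins, is Noetherian, and consists of classes of submultiplicative norms.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{dich}. A finite set of submultiplicative norms is uniformly submultiplicative, which settles the finite case. Let $\cE=\{[N_{n}]:n\in\N\}$, with each $N_{n}$ symmetric. We construct symmetric $M_{n}\sim N_{n}$, submultiplicative with constant $1$, such that $M_{n}\leq M_{m}$ whenever $m<n$ and $N_{n}\lesssim N_{m}$. The set $\{M_{n}\}$ is then uniformly submultiplicative, and Theorem \ref{sets} applies.

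Let $m_{1},\dots,m_{r}$ be the indices $m<n$ with $N_{n}\lesssim N_{m}$, where possibly $r=0$. Put
\begin{align*}
P(b)&=\sup\{N_{n}(a_{1}\otimes\dots\otimes a_{r}\otimes b):a_{j}\in c_{00},\ M_{m_{j}}(a_{j})\leq1\},\\
M_{n}(a)&=\sup_{b\neq0}P(a\otimes b)/P(b).
\end{align*}
Then $P\sim N_{n}\sim M_{n}$, and $M_{n}$ is a symmetric spreading norm that is submultiplicative with constant $1$. In computing $P(a\otimes b)$, symmetry allows us to absorb $a$ into the factor $a_{j}$. Since $M_{m_{j}}(a_{j}\otimes a)\leq M_{m_{j}}(a)$, this gives $M_{n}\leq M_{m_{j}}$.
\end{proof}

\section{Reflexive Spaces}

Call $N\in\cN$ \emph{exhaustive} if, for every linear order on $\N$ and every $p\geq0$ with $N(p)<\infty$, we have $N(p^{>k})\to0$, the norms being computed in that order. For a symmetric norm, this says that the basis is boundedly complete, or equivalently that its closed span does not contain $c_{0}$.

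\begin{theorem}
\label{refl}Let $\cA$ be analytic and uniformly submultiplicative, and let $[\cA]$ be a Noetherian subsemilattice of $[\cN]$. If every norm in $\overline{\cA}$ is exhaustive, then $[\cA]=SP_{w}(X)$ for some reflexive space $X$ with an unconditional basis. In particular, if $Y$ is separable and of finite cotype, and $SP_{w}(Y)$ is a Noetherian semilattice, then $SP_{w}(Y)=SP_{w}(X)$ for such an $X$.
\end{theorem}

We work in $X_{2}$, under the assumptions of \S\ref{lab}. The main task is to show that all its spreading models are dominated by $R$. Submultiplicativity only controls sums of identically distributed vectors. The next lemma brings us into that situation, by bounding the action of all atoms on a given vector in terms of one random vector.

\begin{lemma}
\label{random}Let $x\in c_{00}^{+}$ have norm $1$ in $X_{2}$, and let $l=\min\supp x$, $r=\max\supp x$. There is a random vector $\xi\in c_{00}^{+}$, taking finitely many values, such that $\supp\xi\subseteq[l,r]$, $R(\xi)\leq4$, and
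\[
f(x)\leq2/l+\E\max_{I}\xi\qquad\text{for every atom }(f,I,h).
\]
\end{lemma}

\begin{proof}
Let $\mathcal{I}$ be the set of subintervals of $[l,r]$. For $I\in\mathcal{I}$, let $v_{I}$ be the supremum of $f(x)$ over the atoms with interval $I$ (these include $f=0$). Let $W\subseteq\R^{\mathcal{I}}$ be the convex hull of the compact set
\[
\{(\max\nolimits_{I}y)_{I\in\mathcal{I}}:y\geq0,\ \supp y\subseteq[l,r],\ R(y)\leq1\}.
\]
We claim that some $w\in W$ satisfies $v_{I}\leq2w_{I}+2/l$ for all $I$. If not, the separation theorem gives numbers $c_{I}\geq0$ such that, after normalization,
\[
\frac{1}{2}\sum_{I}c_{I}v_{I}>\max_{w\in W}\sum_{I}c_{I}w_{I}+\frac{1}{l}\sum_{I}c_{I}=1.
\]
Then $\sum c_{I}\leq l$, and $\sum c_{I}\max_{I}y\leq R(y)$ for all $y\geq0$. Taking $y=e_{t}$ shows that $\sum c_{I}1_{I}\leq1$. Thus, for any atoms $f_{I}$ with intervals $I$, rule (4) makes $\frac{1}{2}\sum c_{I}f_{I}$ an atom with interval $[1,r]$ and length $l$. This gives $\Vert x\Vert>1$, and the claim follows.

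Write $w_{I}=\E\max_{I}y$ for a random vector $y\geq0$ with finitely many values, supported in $[l,r]$, and with $R(y)\leq1$. Put $\xi=2y+e_{l}+e_{r}$. An interval not in $\mathcal{I}$ either misses $[l,r]$ or contains $l$ or $r$, so the required inequality holds for it as well.
\end{proof}

We also note that the data of an atom of type (4), of size at least $m$ and length at most $h$, satisfy
\begin{equation}
\sum_{j}c_{j}\max_{I_{j}}y\leq R^{m,h}(y)\qquad(y\in c_{00}^{+}). \label{flat}
\end{equation}
To see this, choose $t_{j}\in I_{j}$ where $y$ is largest. The functional $\sum c_{j}e_{t_{j}}$ is one of those in the definition of $R^{m,h}$.

\begin{proposition}
\label{upper}If every norm in $\overline{\cA}$ is exhaustive, then $N\leq(6+4C_{0})R$ for every regular sequence in $X_{2}$.
\end{proposition}

\begin{proof}
Let $(x_{i})$ be regular. The part of $p$ carrying a given label $\tau$ has $N_{\tau}$-norm at most $\Psi(p)\leq1$, so its tails tend to $0$ in that norm. Together with Lemmas \ref{psi}(b) and \ref{fin}, this shows that $\Psi(p^{>k})\to0$. In particular, $p_{j}\to0$.

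Choose $\xi_{i}$ for $x_{i}$ by Lemma \ref{random}. Passing to a subsequence, we may assume that the laws of the shapes of the $\xi_{i}$ converge weakly on $\Sigma$. By Skorokhod's theorem \cite[Theorem 6.7]{B}, weakly convergent probability measures on a compact metric space are the laws of almost surely convergent random variables. Since $\xi_{i}$ has finitely many values, a copy of it can be recovered from its shape and an independent random variable. So we may assume that the $\xi_{i}$ are defined on one probability space and that their shapes converge almost surely to a random limit $q$. We have $R(q)\leq4$. As $R$ is exhaustive, $R(q^{>k})\to0$ and $q_{j}\to0$ almost surely, and hence $\E R(q^{>k})\to0$.

Let $\alpha_{m,h}(x)$ be the supremum of $f(|x|)$ over the atoms of size at least $m$ and length at most $h$. At $x_{i}$, those of type (1) are at most $\Psi_{h}^{m,h}(x_{i})$. Those of type (2) vanish for large $i$. Those of type (4) are at most $h/l_{i}+\frac{1}{2}\E R^{m,h}(\xi_{i})$, by Lemma \ref{random} and (\ref{flat}). Thus (\ref{sh1}) and Fatou's lemma for bounded functions give, for all $m$, $h$ and $k$,
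\begin{equation}
\limsup_{i}\alpha_{m,h}(x_{i})\leq4k/m+\Psi(p^{>k})+\E R(q^{>k}). \label{small}
\end{equation}

Fix $a=(a_{1},\dots,a_{n})\geq0$ with $\Vert a\Vert_{\infty}=1$. Choose $k$ and then $m$ so that the right side of (\ref{small}), which does not involve $h$, is less than $n^{-2}$. Put $x=\sum a_{i}x_{k_{i}}$ and $\xi^{(s)}=\sum_{i>s}a_{i}\xi_{k_{i}}$. By (\ref{top}) and Lemma \ref{psi}(c), we have $\Psi(a\otimes p)\leq C_{0}R(a)$ and $R(a\otimes q)\leq4C_{0}R(a)$. Hence, for $k_{1}\ll\dots\ll k_{n}$, we have $l_{k_{1}}\geq m$ and, by Lemma \ref{ground},
\begin{equation}
\Vert x\Vert_{0}\leq2+C_{0}R(a). \label{u1}
\end{equation}
By (\ref{small}), and by (\ref{sh2}) with Fatou's lemma, we also have
\begin{equation}
\alpha_{m,r}(x^{(s)})\leq1/n,\qquad\E R^{1,r}(\xi^{(s)})\leq1+4C_{0}R(a)\qquad(s<n,\ r=r_{k_{s}}). \label{u2}
\end{equation}

Let $f=\frac{1}{2}\sum c_{j}f_{j}$ be an atom of type (4) and length $h$ with $f(x)\neq0$. Put $s=s(f)$ and $y=x^{(s)}$, so that $f(x)\leq1+f(y)$. To estimate $f(y)$, we may assume that $s<n$ and discard the terms with $f_{j}(y)=0$. If $\min I_{j}<m$, then $m\in I_{j}$. The sum of $c_{j}f_{j}(y)$ over these $j$ is therefore at most $\Vert x\Vert$.

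Suppose that $\min I_{j}\geq m$. By (\ref{cut}) and (\ref{u2}), applied with $s(f_{j})$,
\[
f_{j}(y)\leq\max_{i>s}a_{i}f_{j}(x_{k_{i}})+1/n.
\]
The term $1/n$ is needed only when $I_{j}$ meets the supports of two of the $x_{k_{i}}$. In that case $I_{j}$ contains one of the $n$ points $l_{k_{i}}$, and the $c_{j}$ belonging to such intervals add up to at most $n$. Moreover, $l_{k_{i}}>h$ for $i>s$, so Lemma \ref{random} gives
\[
\max_{i>s}a_{i}f_{j}(x_{k_{i}})\leq2/h+\E\max_{I_{j}}\xi^{(s)}.
\]
Summing over $j$ and using $\sum c_{j}\leq h$, (\ref{flat}) and (\ref{u2}), we obtain
\[
2f(y)\leq\Vert x\Vert+1+2+\E\sum_{j}c_{j}\max_{I_{j}}\xi^{(s)}\leq\Vert x\Vert+4+4C_{0}R(a).
\]
So $f(x)\leq\frac{1}{2}\Vert x\Vert+3+2C_{0}R(a)$. Together with (\ref{u1}), this gives
\[
\Vert x\Vert\leq6+4C_{0}R(a)\leq(6+4C_{0})R(a).
\]
Since $k_{1}$ can be arbitrarily large, the same bound holds for $N(a)$.
\end{proof}

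\begin{proof}[Proof of Theorem \ref{refl}]
No norm equivalent to $\Vert\cdot\Vert_{\infty}$ is exhaustive, and Tsirelson's space is reflexive with an unconditional basis. So we may assume (\ref{nd}), as in the proof of Theorem \ref{sets}. Let $(x_{i})$ be regular in $X_{2}$. If $\alpha=0$, then $[N]\in[\cA]$ by Proposition \ref{zero}.

If $\alpha>0$, take atoms as in (\ref{pos}). Given $a=(a_{1},\dots,a_{n})\geq0$, choose $c=(c_{1},\dots,c_{n})\geq0$ with $c\leq R$ and $c(a)=R(a)$. When $\min I_{k_{1}}\geq n$, the functional $\frac{1}{2}\sum c_{i}f_{k_{i}}$ is an atom of size $1$ and length $n$. Hence $N\geq\frac{\delta}{2}R$, and Proposition \ref{upper} gives $N\sim R$.

In both cases $[N]\in[\cA]$. With (\ref{onto}), this proves that $SP_{w}(X_{2})=[\cA]$. By (\ref{nd}), it also shows that no block sequence is equivalent to the basis of $c_{0}$ or $\ell^{1}$. By James' theorem on unconditional bases, $X_{2}$ is reflexive.

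Finally, let $Y$ have cotype $t<\infty$. Its spreading models are finitely representable in $Y$. So there is a $C$ such that
\[
\Bigl(\sum_{s}N(y_{s})^{t}\Bigr)^{1/t}\leq CN\Bigl(\sum_{s}y_{s}\Bigr)
\]
for all $N\in\cS(Y)$ and all disjointly supported $y_{s}$. This inequality passes to $\overline{\cS(Y)}$ and implies exhaustivity. Apply the first part to the set given by Lemma \ref{an}, which is uniformly submultiplicative by Theorem \ref{dich}.
\end{proof}

The hypothesis of exhaustivity cannot be omitted, even for a single norm.

\begin{proposition}
\label{obst}There is a symmetric norm $N$ such that $\{[N]\}$ is $SP_{w}(X)$ for some separable $X$, but for no reflexive $X$.
\end{proposition}

\begin{proof}
Let $u_{n}=n^{-1/2}(1+\log n)^{-1}$ and $N(a)=\sup_{k}\sum_{j\leq k}a_{j}^{\ast}/\sum_{j\leq k}u_{j}$, where $a^{\ast}$ is the decreasing rearrangement of $|a|$. Then $N(a)$ is equivalent to $\sup_{k}a_{k}^{\ast}/u_{k}$. The number $\mu(t)$ of terms $u_{n}\geq t$ is asymptotic to $1/(4t^{2}\log^{2}t)$ as $t\to0$. So the number of entries of $u\otimes u$ that are at least $2^{-m}$ is at most
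\[
\sum_{k=0}^{m}\mu(2^{-k-1})\mu(2^{k-m})\lesssim\sum_{k=0}^{m}\frac{4^{m}}{(k+1)^{2}(m-k+1)^{2}}\lesssim\mu(2^{-m}).
\]
Hence $N(u\otimes u)<\infty$, so $N$ is submultiplicative and Theorem \ref{sets} applies.

Suppose that $X$ is reflexive and $SP_{w}(X)=\{[N]\}$. We may assume that $X$ is separable. Fix a normalized weakly null sequence $(z_{n})$ that generates a spreading model, and take limits along a free ultrafilter on $\N$. For a convex Lipschitz function $\Phi$ on $X$ and $t\geq0$, let $S_{t}\Phi(x)=\lim_{n}\Phi(x+tz_{n})$. This is convex in $t$, and it is at least $\Phi(x)$ by weak lower semicontinuity. So it is nondecreasing in $t$, as well as in $\Phi$. For $b=(b_{1},\dots,b_{k})\geq0$ let $S_{b}=S_{b_{1}}\cdots S_{b_{k}}$, and put
\[
A_{t}=\lim_{k}S_{t(u_{1},\dots,u_{k})},\qquad B_{t}=\lim_{k}S_{tu_{k}\one_{k}}.
\]
Both $A_{t}\Phi(x)$ and $B_{t}\Phi(x)$ are limits of $\Phi(x+ty)$ along an ultrafilter on $X$ along which $y\to0$ weakly and $\Vert y\Vert$ has a finite positive limit. Bounded subsets of $X$ are weakly metrizable, so a diagonal choice realizes the iterated limits along such an ultrafilter as the limits (\ref{sm}) of a weakly null sequence. Consequently, the values at $0$ of $A_{a_{1}}\cdots A_{a_{n}}\Vert\cdot\Vert$ and of $B_{a_{1}}\cdots B_{a_{n}}\Vert\cdot\Vert$ are both equivalent to $N(a)$, for $a\in c_{00}^{+}$.

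Let $a_{1},\dots,a_{r}>0$ and $t=\Vert a\Vert_{2}/2$. The number of entries of $a\otimes u$ that are at least $tu_{k}$ is $\sum_{i}\mu(tu_{k}/a_{i})$, which is asymptotic to $4k$. By monotonicity, $A_{a_{1}}\cdots A_{a_{r}}\geq S_{tu_{k}\one_{k}}$ for large $k$, and so $A_{a_{1}}\cdots A_{a_{r}}\geq B_{t}$. Hence there is a $C$ such that
\[
N\bigl((\Vert y_{j}\Vert_{2})_{j=1}^{k}\bigr)\leq CN(y_{1}+\dots+y_{k})
\]
for all successive $y_{j}\in c_{00}^{+}$. But $\sum_{n>k}u_{n}^{2}$ is asymptotic to $1/\log k$, and its terms are $o(1/(k\log k))$. So for large $k$, the sequence $u$ has $k$ successive finite pieces $y_{j}$ with $\Vert y_{j}\Vert_{2}^{2}\geq1/(2k\log k)$. For these, the right side is at most $C$, while the left side is at least a constant multiple of $\sqrt{\log k}$. This is a contradiction.
\end{proof}

\section{Uncountable Semilattices of Spreading Models}

We turn to order types, for which the obstruction of Proposition \ref{obst} disappears.

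\begin{theorem}
\label{types}For a Noetherian semilattice $L$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is isomorphic to $SP_{w}(X)$ for some separable Banach space $X$.
\item[(b)] $L$ is isomorphic to $SP_{w}(X)$ for some reflexive space $X$ with an unconditional basis.
\item[(c)] $L$ is isomorphic to a subsemilattice $[A]$ of $[Q]$, where $A\subseteq Q$ is uniform and analytic.
\end{enumerate}
Conditions {\rm(a)} and {\rm(c)} remain equivalent if the words ``separable'' and ``analytic'' are deleted.
\end{theorem}

\begin{lemma}
\label{lorentz}There is a continuous map $g\mapsto M_{g}$ from $Q$ to $\cN$ with the following properties.
\begin{enumerate}
\item[(a)] Each $M_{g}$ is exhaustive and is submultiplicative with constant $1$.
\item[(b)] If $g\leq Cg'$ with $C\geq1$, then $M_{g}\leq CM_{g'}$. If $M_{g}\lesssim M_{g'}$, then $g\lesssim g'$.
\item[(c)] $M_{\max(g,g')}\sim\max(M_{g},M_{g'})$.
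\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta_{n}=1+\sum_{m<n}m\beta_{m}$. Choose $s_{n}>0$ inductively so that $e^{s_{n}}\in\N$ and $n\beta_{n}\max\{1,s_{1},\dots,s_{n-1}\}\leq2^{-n-1}s_{n}$. For $s\geq0$, let
\[
\psi_{g}(s)=\sum_{n}g(n)\beta_{n}(1-e^{-s/s_{n}}).
\]
This function is increasing and concave, with $\psi_{g}(0)=0$ and $\psi_{g}'(0)\leq1/2$. For each $s$, the series converges uniformly in $g$. The choice of the parameters gives
\begin{equation}
\tfrac{1}{2}g(n)\beta_{n}\leq1+\psi_{g}(s_{n})\leq3g(n)\beta_{n}. \label{read}
\end{equation}
Define $\varphi_{g}(t)=t$ on $[0,1]$ and $\varphi_{g}(t)=\sqrt{t}\,(1+\psi_{g}(\log t))$ for $t\geq1$. Its right derivative at $1$ is at most $1$, and for $t>1$,
\[
\varphi_{g}''(t)=t^{-3/2}\bigl(\psi_{g}''(\log t)-\tfrac{1}{4}(1+\psi_{g}(\log t))\bigr)<0.
\]
So $\varphi_{g}$ is increasing and concave, and
\[
M_{g}(a)=\int_{0}^{\infty}\varphi_{g}\bigl(\#\{j:|a_{j}|>t\}\bigr)\,dt
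\]
is the norm of the Lorentz space $d(w,1)$ with $w(j)=\varphi_{g}(j)-\varphi_{g}(j-1)$. It depends continuously on $g$. It is exhaustive by dominated convergence, because $\varphi_{g}$ is unbounded. Since $\psi_{g}$ is subadditive, $\varphi_{g}(jk)\leq\varphi_{g}(j)\varphi_{g}(k)$ for integers $j,k\geq0$. Writing $|a|$ and $|b|$ as integrals of indicator functions, we obtain $M_{g}(a\otimes b)\leq M_{g}(a)M_{g}(b)$. This proves (a).

The first assertion of (b) is clear. The second follows from (\ref{read}) on evaluating the norms at $\one_{k}$ with $k=e^{s_{n}}$. Finally, $M_{\max(g,g')}$ lies between the maximum and the sum of $M_{g}$ and $M_{g'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Clearly (b) implies (a). If (a) holds, take $\cA$ from Lemma \ref{an}. It is uniform by Theorem \ref{dich}, and $A=\iota\cA$ satisfies (c). If (c) holds, put $\cA=\{M_{g}:g\in A\}$. By Lemma \ref{lorentz}, this set is analytic and uniformly submultiplicative, and $[\cA]$ is a subsemilattice of $[\cN]$ isomorphic to $L$. Since $Q$ is compact, every member of $\overline{\cA}$ is some $M_{g}$ and so is exhaustive. Theorem \ref{refl} gives (b). For the last assertion, use $A=\iota\cS(X)$ in one direction and Theorem \ref{sets}(a) in the other.
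\end{proof}

Leung and Tang \cite[Theorem 1]{LT} represent a countable Noetherian semilattice by subsets of a countable set, with unions as joins. This is impossible when uncountably many elements have the same pairwise join, since their complements in that join would be disjoint and nonempty. A representation in $[Q]$ is available much more generally.

\begin{theorem}
\label{sigma}Let $L$ be a Noetherian semilattice with a metrizable topology in which the order is closed in $L^{2}$ and the set $\{(x,y,x\vee y):x,y\in L\}$ is $\sigma$-compact. Then there is a Borel map $T:L\to Q$ such that, for all $x,y\in L$,
\[
x\leq y\iff Tx\leq Ty\iff Tx\lesssim Ty,\qquad T(x\vee y)\sim\max(Tx,Ty).
\]
Consequently, $L$ is isomorphic to $SP_{w}(X)$ for some reflexive space $X$ with an unconditional basis.
\end{theorem}

\begin{proof}
Write the graph of the join as an increasing union of compact sets $J_{n}$. Being a projection of this graph, $L$ is $\sigma$-compact. So there is a countable family $\mathcal{H}$ of compact subsets of $L$ such that every singleton is the intersection of a decreasing sequence from $\mathcal{H}$. For $H\subseteq L$, let $\dn H=\{x:x\leq y\text{ for some }y\in H\}$. Since the order is closed, $\dn H$ is closed when $H$ is compact, and $\bigcap_{r}\dn H_{r}=\dn\bigcap_{r}H_{r}$ for a decreasing sequence of compact sets.

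Fix $n\in\N$ and $H\in\mathcal{H}$. Define compact sets by $H^{0}=H$ and
\[
H^{i+1}=H^{i}\cup\{z:(x,y,z)\in J_{n}\text{ for some }x,y\in\dn H^{i}\}.
\]
Let $\rho_{H,n}(x)$ be the least $i<n$ with $x\in\dn H^{i}$, or $n$ if there is none. This is an order preserving Borel function. If $(x,y,x\vee y)\in J_{m}$, then
\begin{equation}
\rho_{H,n}(x\vee y)\leq\max\{\rho_{H,n}(x),\rho_{H,n}(y)\}+m. \label{join}
\end{equation}
Indeed, for $n\geq m$ this holds with $1$ in place of $m$, and for $n<m$ it is trivial.

Now let $H_{r}\in\mathcal{H}$ decrease to $\{w\}$, with $n$ still fixed. We show by induction on $i$ that $\bigcap_{r}\dn H_{r}^{i}=\dn\{w\}$. The case $i=0$ is clear. For the inductive step, it is enough to show that $z\leq w$ for $z\in\bigcap_{r}H_{r}^{i+1}$. This holds by hypothesis if $z\in\bigcap_{r}H_{r}^{i}$. Otherwise, for all large $r$ there are $x_{r},y_{r}\in\dn H_{r}^{i}$ with $(x_{r},y_{r},z)\in J_{n}$. A cluster point $(x,y,z)\in J_{n}$ has $x,y\in\bigcap_{r}\dn H_{r}^{i}$. Hence $z=x\vee y\leq w$.

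It follows that if $z\nleq w$, then for every $n$ there is an $H\in\mathcal{H}$ with
\begin{equation}
\rho_{H,n}(w)=0\quad\text{and}\quad\rho_{H,n}(z)=n. \label{sep}
\end{equation}
Assign distinct integers $k\geq2^{n}$ to the pairs $(H,n)$. Put $Tx(k)=2^{\rho_{H,n}(x)}$ at these integers and $Tx(k)=1$ at all others. The stated properties of $T$ follow from (\ref{join}) and (\ref{sep}). The set $T(L)$ is analytic and uniform, so Theorem \ref{types} applies.
\end{proof}

Every countable Noetherian semilattice satisfies the hypothesis in the discrete topology. The first part of the following corollary, with $d=2$, answers the question of Dodos and shows that the converse of Sari's theorem is false.

\begin{corollary}
\begin{enumerate}
\item[(a)] For every $d\geq2$, there is a reflexive space $X$ with an unconditional basis such that $SP_{w}(X)$ is isomorphic to the set of nonzero linear subspaces of $\R^{d}$, ordered by inclusion. Thus $SP_{w}(X)$ has the cardinality of the continuum, and its chains have at most $d$ elements.
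\item[(b)] Every nonzero cardinal not exceeding $2^{\aleph_{0}}$ is the cardinality of $SP_{w}(X)$ for some Banach space $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The nonzero subspaces form a finite disjoint union of Grassmannians, which is compact and metrizable, and inclusion is a closed relation. The graph of the join is the union, over $k\leq d$, of the sets
\[
\{(U,V,W):U,V\subseteq W,\ \dim W=k\}\cap\{(U,V,W):\dim(U+V)\geq k\}.
\]
Each is the intersection of a compact set and an open set, and so is $\sigma$-compact. Apply Theorem \ref{sigma}.

(b) For $d=2$, any set of lines together with $\R^{2}$ is a Noetherian subsemilattice, and its image under $T$ is uniform. Apply the last assertion of Theorem \ref{types}.
\end{proof}

\noindent\textbf{Remark.} By Theorem \ref{dich}, any two semilattices $SP_{w}(X)$ that are not Noetherian embed in each other. We have not classified these up to isomorphism. Among the Noetherian sets of sequences described in Theorem \ref{sets}(b), we also do not know an exact condition for realization by a reflexive space. Theorem \ref{refl} gives a sufficient one, and Proposition \ref{obst} shows that some condition is required.

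\end{document}
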